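\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\title{Universality of the Moyal Product\\ for Phase Space Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\id}{\mathsf{id}}
\newcommand{\im}{\mathrm i}
\newcommand{\stds}{\star_{\mbox{\rm\tiny S}}}
\newcommand{\qJ}{\boldsymbol J}
\newcommand{\qI}{\boldsymbol{\mathcal I}}
\newcommand{\qB}{\boldsymbol{\mathcal B}}
\newcommand{\qres}{\boldsymbol{\iota^*}}

\newenvironment{proof}{\par\noindent{\sc Proof:}}{\hspace*{\fill}$\square$\par\medskip}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\maketitle

\begin{abstract}
We show that every star product on a symplectic manifold of dimension
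$2m$ is a quantum reduction of the Moyal product on $\R^{2m+4}$ by two
commuting constraints. The classical constraints are Poisson commuting
smooth functions on all of $\R^{2m+4}$ with zero as a regular value,
and they do not depend on the star product. No assumption is made on
the topology of the manifold, on the class of the symplectic form, or
on the characteristic class of the star product. This gives a quantum
version of the universality theorem of Gotay and Tuynman and removes
its hypothesis of finite integral rank. A counter example shows that
the dimension $2m+4$ is optimal for every $m\ge 3$. The construction
also applies to symplectic orbifolds and to the spaces of gauge orbits
of arbitrary regular first class systems.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{IntroSec}

This article determines which phase spaces, and which of their
deformation quantizations, can be obtained by imposing constraints on
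a flat phase space of finite dimension. It turns out that all of them
can, and that two constraints are enough.

A star product in the sense of \cite{BFFLS} is a formal associative
deformation of the algebra of smooth functions in the direction of the
Poisson bracket. On a symplectic manifold $M$ the equivalence classes
of star products are parametrized by formal series with coefficients
in the second de Rham cohomology \cite{NT,BCG,GR}. On $\R^{2N}$ there
is thus only one class, that of the Moyal product.

We shall pass from $\R^{2N}$ to $M$ by the following two procedures.
\begin{itemize}
\item In \emph{classical reduction} one restricts the symplectic form
      to a submanifold $C\subset\R^{2N}$ and divides by the leaves of
      its kernel. The simplest case is that of \emph{commuting
      constraints}: $C$ is the regular zero set of functions
      $J_1,\dots,J_k$ with $\{J_a,J_b\}=0$.
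\item In \emph{quantum reduction} one deforms the $J_a$ into formal
      series $\qJ_a$ which commute under the Moyal product. They
      generate a left ideal, and the reduced algebra is the idealizer
      of this ideal divided by the ideal. By a theorem of Bordemann,
      Herbig and Waldmann \cite{BHW} it coincides with the quantum
      BRST cohomology in ghost number zero.
\end{itemize}

The closest earlier result is due to Gotay and Tuynman \cite{GT}. They
proved in 1989 that $(M,\omega)$ is a classical reduction of some
$\R^{2N}$ provided that $\omega$ has \emph{finite integral rank},
i.e.\ that its class is a finite real linear combination of integral
classes. Their submanifold $C$ is in general not coisotropic, and
their $N$ grows with the integral rank. On the quantum side, reduction
from flat space has produced star products on special manifolds such
as complex projective space \cite{BBEW}. There is also a general theory
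for a constraint surface which is given in advance: Fedosov \cite{Fed}
treated compact group actions, Reichert \cite{Rei} computed the
characteristic class of the reduced product, and Bordemann \cite{Bor}
related reducibility along a coisotropic submanifold to the restriction
of the characteristic class.

The theorem of Gotay and Tuynman leaves three questions open. Firstly,
is the hypothesis on $\omega$ needed? Secondly, can the constraints be
taken first class, so that the BRST method applies to them, and how
many are required? Thirdly, does universality survive quantization,
that is, does every star product come from the Moyal product? Our
answers are as follows.
\begin{enumerate}
\item Every symplectic manifold $M$ of dimension $2m$ is the reduced
      phase space of two commuting constraints
      $J_1,J_2\in C^\infty(\R^{2m+4})$ (Theorem~\ref{ClassThm}).
\item For every star product $*$ on $M$ these same two functions have
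      Moyal commuting deformations whose reduced algebra is
      $(C^\infty(M)[[\lambda]],*)$. The isomorphism is a deformation
      of the restriction map by differential operators
      (Theorem~\ref{QuantThm}).
\item For every $m\ge3$ there is a compact symplectic manifold of
      dimension $2m$ which is not a reduction of $\R^{2N}$ with
      $N<m+2$, along any submanifold whatsoever
      (Theorem~\ref{SharpThm}).
\item The first two results extend to symplectic orbifolds and to leaf
      spaces of presymplectic manifolds (Corollary~\ref{LeafCor}).
\end{enumerate}
The constraints generate a Hamiltonian action of the Lie algebra
$\R^2$. Their flows are not complete, and the projection $C\to M$ is
in general not a fibre bundle. Some such feature cannot be avoided in a
result of this generality, see Remark~\ref{BundleRem}.

The idea of the proof is to place all the charts of a Darboux atlas on
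each side of a hyperplane and to connect the two sides through small
windows, one for each change of charts. As a way of realizing a
pseudogroup by a foliation of an open manifold, such a gluing is
familiar in foliation theory, compare \cite{Hae}. The point here is to
carry it out with commuting functions on the whole of $\R^{2m+4}$. We
do so by a singular canonical transformation which sends the constraint
surface to infinite momentum wherever it approaches the hyperplane
outside the windows. The region in which the constraints are not
locally constant then lies in an open set without second cohomology,
and this is what allows every star product to be reached.

Section~\ref{PrelimSec} contains the definitions and an extension lemma
for star products. The classical construction occupies
Sections~\ref{OneSec} and~\ref{ClassSec}, and the quantum construction
Section~\ref{QuantSec}. The counter example is given in
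Section~\ref{CounterSec} and the extension to leaf spaces in
Section~\ref{LeafSec}. Section~\ref{OutSec} collects some remaining
questions.

\medskip
\noindent
Notation: Manifolds are non-empty, Hausdorff and second countable, but
need not be connected, and $m\ge 1$. Elements of $C^\infty(M)$ are
complex-valued, whereas classical constraints and Hamiltonians are
real. Differential and bidifferential operators are only required to
have locally finite order. The standard form $\sum dq^a\wedge dp_a$ is
denoted by $\omega_0$ in every dimension, and
$X_f=\sum(\partial_{p_a}f\,\partial_{q^a}-\partial_{q^a}f\,\partial_{p_a})$
is the Hamiltonian vector field of $f$.

\section{Star products and reduction by commuting constraints}
\label{PrelimSec}

We begin by fixing the notions of classical and quantum reduction.

A \emph{star product} on a symplectic manifold $M$ is an associative
$\mathbb C[[\lambda]]$-bilinear product
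$f*g=fg+\sum_{r\ge1}\lambda^rC_r(f,g)$ on $C^\infty(M)[[\lambda]]$,
where the $C_r$ are bidifferential operators vanishing on constants and
$C_1(f,g)-C_1(g,f)=\im\{f,g\}$. Star products can be restricted to open
sets, pulled back by local symplectomorphisms, glued, and tensored. We
write $\star$ for the \emph{Moyal product} on $\R^{2N}$,
\[
  f\star g=\mu\circ\exp\Big(\frac{\im\lambda}{2}\sum_a
  (\partial_{q^a}\otimes\partial_{p_a}-\partial_{p_a}\otimes\partial_{q^a})
  \Big)(f\otimes g),
\]
where $\mu$ is pointwise multiplication. On $\R^2$ we shall also use
the \emph{standard ordered product}
\begin{equation}\label{Std}
  f\stds g=\sum_{r=0}^\infty\frac{(-\im\lambda)^r}{r!}\,
  \partial_p^rf\;\partial_q^rg .
\end{equation}
By a \emph{transformation} we mean a series
$S=\id+\sum_{r\ge1}\lambda^rS_r$ of differential operators $S_r$ which
vanish on constants. The only result on star products that our proofs
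need is the following special case of the classification, see
\cite{BCG,GR}.

\begin{theorem}\label{EquivThm}
Let $*$ and $*'$ be star products on a symplectic manifold whose second
de Rham cohomology vanishes. Then there is a transformation $T$ with
$T(f*g)=Tf*'Tg$.
\end{theorem}

\begin{lemma}\label{ExtLem}
Let $O\subset\R^{2N}$ be open with $H^2(O;\R)=0$, let $D\subset O$ be
closed in $\R^{2N}$, and let $*$ be a star product on $O$. Then there
is a transformation $S$ on $\R^{2N}$ such that the star product
$S^{-1}(Sf\star Sg)$ agrees with $*$ on a neighbourhood of $D$.
\end{lemma}
\begin{proof}
Theorem~\ref{EquivThm} gives $T=\id+\sum\lambda^rT_r$ on $O$ with
$T(f*g)=Tf\star Tg$. Choose $\rho\in C^\infty(\R^{2N})$ with support in
$O$ and equal to $1$ near $D$, and put
$S=\id+\sum\lambda^r\rho\,T_r$.
\end{proof}

\begin{definition}\label{RedDef}
\begin{enumerate}
\item A symplectic manifold $(M,\omega)$ is a reduction of $\R^{2N}$
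      along a submanifold $\iota:C\to\R^{2N}$ if there is a surjective
      submersion $\pi:C\to M$ with connected fibres such that
      $\pi^*\omega=\iota^*\omega_0$.
\item A system of commuting constraints is a smooth map
      $J:\R^{2N}\to\R^k$ having $0$ as a regular value, such that
      $\{J_a,J_b\}=0$ on all of $\R^{2N}$. Its constraint surface is
      $C=J^{-1}(0)$.
\end{enumerate}
\end{definition}
In the second situation $C$ is closed and coisotropic. The vector
fields $X_{J_a}$ span the kernel of $\iota^*\omega_0$, and the leaves
of this foliation are the \emph{gauge orbits}. A function on $C$ is
\emph{basic} if it is constant on gauge orbits. If $M$ is a reduction
along $C$, then the gauge orbits are the fibres of $\pi$, the basic
functions are the elements of $\pi^*C^\infty(M)$, and $M$ is called the
\emph{reduced phase space} of $J$.

\begin{definition}\label{QRedDef}
Quantum constraints deforming $J$ are elements $\qJ_a=J_a+O(\lambda)$
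of $\mathcal A=C^\infty(\R^{2N})[[\lambda]]$ with
$\qJ_a\star\qJ_b=\qJ_b\star\qJ_a$. Their reduced algebra is $\qB/\qI$,
where
\[
  \qI=\sum_a\mathcal A\star\qJ_a,\qquad
  \qB=\{f\in\mathcal A\;|\;\qI\star f\subset\qI\}.
\]
\end{definition}
Quantum constraints form a quantum momentum map for the abelian Lie
algebra $\R^k$. It is shown in \cite[Sect.~6]{BHW} that, zero being a
regular value, $\qB/\qI$ is isomorphic as an algebra to the ghost
number zero part of the quantum BRST cohomology. We shall compute with
$\qB/\qI$ directly.

\section{Gluing data and a system with one constraint}
\label{OneSec}

In this section we encode a symplectic manifold by its changes of
charts. We then realize the disjoint union of the charts by a single
constraint on $\R^{2m+2}$, and all the changes of charts by a single
symplectomorphism.

\begin{definition}
A gluing datum consists of a non-empty disjoint union
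$U\subset\R^{2m}$ of open balls and, for every $e\in\mathbb N$, an open
ball $V_e$ with $\overline V_e\subset U$ and a symplectic embedding
$g_e$ of a neighbourhood of $\overline V_e$ into $U$. We require that
the $V_e$ with $g_e=\id$ cover $U$. A function or a star product on $U$
is called invariant if for each $e$ it agrees on $V_e$ with its
pull-back by $g_e$.
\end{definition}

\begin{lemma}\label{AtlasLem}
For every symplectic manifold $M$ of dimension $2m$ there are a gluing
datum and a surjective local symplectomorphism $\psi:U\to M$ such that
\begin{equation}\label{Atlas}
  \psi(z)=\psi(z')\iff z\in V_e\mbox{ and }z'=g_e(z)\mbox{ for some }e .
\end{equation}
\end{lemma}
\begin{proof}
Cover $M$ by countably many Darboux balls of radius at most $1$, and
translate their models in $\R^{2m}$ so that they become disjoint. This
gives $U$ and $\psi$. Let $(z,z')$ be a point of the fibre product
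$U\times_MU$. Composing $\psi$ with its local inverse at $z'$ we get a
symplectic embedding $g$, defined near the closure of a small ball
$V\ni z$, with $g(z)=z'$ and $\psi\circ g=\psi$. The graph of $g|_V$ is
open in $U\times_MU$, so countably many of these graphs cover
$U\times_MU$. Finally add countably many balls covering $U$, with
$g=\id$.
\end{proof}

We fix a gluing datum until the end of Section~\ref{QuantSec}. We also
fix a smooth non-decreasing function $h:\R\to\R$ with
\[
  h(r)=r\quad\mbox{for }|r|\le\tfrac12,\qquad
  h(r)=\pm1\quad\mbox{for }\pm r\ge1 .
\]
Thus $h$ vanishes only at $0$, and its derivative $h'$ is $1$ for
$|r|\le\frac12$ and $0$ for $|r|\ge1$.

Let $Y=\R^{2m}\times\R^2$, with points $w=(z,x,p)$, and let
$Y_0=U\times\R^2$. Choose a proper smooth function
$E:U\to[0,\infty)$. Its level sets are compact, so its Hamiltonian flow
$\varphi$ on $U$ is complete. The time one map of the Hamiltonian
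$xE(z)$ is the symplectomorphism
\[
  \Theta:Y_0\to Y_0,\qquad
  \Theta(z,x,p)=(\varphi_x(z),\,x,\,p-E(z))=:(\tilde z,x,\tilde p).
\]
We regard $(\tilde z,x,\tilde p)$ as Darboux coordinates on $Y_0$.
Since $E$ is proper, every point of $Y\setminus Y_0$ has a
neighbourhood on whose intersection with $Y_0$ we have
$\tilde p<-1$. Hence the set $Y_1=\{w\in Y_0\,|\;|\tilde p|\le1\}$ is
closed in $Y$, and
\begin{equation}\label{jDef}
  j=h(\tilde p)\ \mbox{ on }Y_0,\qquad j=-1\ \mbox{ on }Y\setminus Y_0
\end{equation}
is a smooth function on $Y$. Its zero set is $\{\tilde p=0\}$, and its
reduced phase space is $U$.

The \emph{windows} are the open sets
\[
  W_e=\{w\in Y_0\;|\;\tilde z\in V_e,\ |x-e|<\tfrac14,\
  |\tilde p|<\tfrac12\},\qquad W=\bigcup_{e}W_e .
\]
They are contractible, relatively compact and pairwise disjoint.

\begin{lemma}\label{GammaLem}
There is a symplectomorphism $\Gamma$ of $Y$ which on each $W_e$ is
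given by
$(\tilde z,x,\tilde p)\mapsto(g_e(\tilde z),x,\tilde p)$. In particular
$j\circ\Gamma=j$ on $W$.
\end{lemma}
\begin{proof}
We use the extension after restriction principle of Ekeland and Hofer
\cite{EH}, see also \cite{Sch}: if $\alpha$ is a symplectic embedding
into $\R^{2n}$ of a bounded convex open subset of $\R^{2n}$, and $Q$ is
a compact subset of its domain, then some compactly supported
symplectomorphism of $\R^{2n}$ agrees with $\alpha$ on $Q$.

The slab $\{|x-e|<\frac13\}\subset Y$ is the product of $\R^{2m}$ and
the cotangent bundle of an interval, so there is a symplectomorphism
$\kappa$ from it onto $\R^{2m+2}$. The maps $\kappa\circ\Theta^{-1}$
and $\kappa\circ\Theta^{-1}\circ(g_e\times\id)$ are symplectic
embeddings of a bounded convex neighbourhood of
$Q=\overline V_e\times[e-\frac14,e+\frac14]\times[-\frac12,\frac12]$.
Let $A$ and $A'$ be compactly supported symplectomorphisms which agree
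with them on $Q$. Then
$\Gamma_e=\kappa^{-1}\circ A'\circ A^{-1}\circ\kappa$ has compact
support in the slab and the required form on $W_e$. The slabs are
disjoint and form a locally finite family, so we may let $\Gamma$ be
$\Gamma_e$ on the $e$-th slab and the identity elsewhere.
\end{proof}

\section{The classical constraints}
\label{ClassSec}

We now add a second canonical pair $(s,t)$ and work on
$\R^{2m+4}=Y\times\R^2$. We should like to use $t$ as the first
constraint, and as the second one $j$ for $s<0$ and $j\circ\Gamma$ for
$s>0$. The latter function is smooth on the open set
\[
  O=O_-\cup O_+,\qquad O_\pm=\{\pm s>0\}\cup(W\times\R^2),
\]
but it may jump along the complement $\{s=0,\ w\notin W\}$ of $O$. We
shall therefore move the constraint surface away from this complement.

\begin{lemma}\label{H2Lem}
$H^2(O;\R)=0$.
\end{lemma}
\begin{proof}
Moving $s$ linearly to $\pm1$ retracts $O_\pm$ onto a hyperplane, so
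$O_\pm$ is contractible. The intersection $O_-\cap O_+=W\times\R^2$ is
a disjoint union of contractible sets. The Mayer--Vietoris sequence
gives $H^2(O)\cong H^1(O_-\cap O_+)=0$.
\end{proof}

\begin{lemma}\label{SlitLem}
There is a symplectomorphism $\Psi$ of $O$, written
$\Psi(w,s,t)=(w',s,\tau)$, with the following properties.
\begin{enumerate}
\item $\Psi$ preserves $s$ and each of the sets $W_e\times\R^2$, hence
      also $O_-$ and $O_+$.
\item Every point of $\R^{2m+4}\setminus O$ has a neighbourhood on
      whose intersection with $O$ we have $\tau<-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a smooth function $\beta\ge0$ on $Y$ with $\{\beta>0\}=W$. The
vector field $X_\beta$ vanishes outside $W$, and the components $W_e$
of $W$ are relatively compact. So $X_\beta$ is complete and its flow
preserves each $W_e$. Note that $O=\{s^2+\beta(w)>0\}$. On this set we
consider the Hamiltonian
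\[
  F=s\,(s^2+\beta)^{-1/4},
\]
which is a function of $\beta$ and $s$. Its equations of motion are
\[
  \dot w=\frac{\partial F}{\partial\beta}\,X_\beta,\qquad\dot s=0,
  \qquad\dot t=-\frac{\partial F}{\partial s}.
\]
Both $\beta$ and $s$ are conserved, hence so are the two partial
derivatives of $F$. The flow is therefore complete on $O$. Its time one
map $\Psi$ has the first property, and
\[
  t-\tau=\frac{\partial F}{\partial s}
  =\frac{\frac12s^2+\beta}{(s^2+\beta)^{5/4}}
  \;\ge\;\frac12\,(s^2+\beta)^{-1/4}.
\]
As we approach a point outside $O$ the right hand side tends to
$+\infty$ while $t$ stays bounded. This gives the second property.
\end{proof}

Put $w_-=w'$ on $O_-$ and $w_+=\Gamma(w')$ on $O_+$. Then
\begin{equation}\label{Phi}
  \Phi_\pm=(w_\pm,s,\tau):O_\pm\to Y\times\R^2
\end{equation}
are open symplectic embeddings. Their images are
$\{s<0\}\cup(W\times\R^2)$ and $\{s>0\}\cup(\Gamma(W)\times\R^2)$,
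respectively. On $O_-\cap O_+$ we have $w_-\in W$ and
$w_+=\Gamma(w_-)$, whence $j(w_+)=j(w_-)$. We may thus define
\begin{equation}\label{JDef}
  (J_1,J_2)=
  \begin{cases}
    \big(h(\tau),\;h'(\tau)\,j(w_\pm)\big)&\mbox{on }O_\pm,\\
    (-1,0)&\mbox{on }\R^{2m+4}\setminus O .
  \end{cases}
\end{equation}
Let $D\subset O$ be the set where $|\tau|\le1$. Let $N_\pm\subset O_\pm$
be the open set where $w_\pm\in Y_0$, $|\tilde p(w_\pm)|<\frac12$ and
$|\tau|<\frac12$. On $N_\pm$ we have Darboux coordinates
\[
  (z_\pm,x_\pm,p_\pm,s,\tau),\qquad
  (z_\pm,x_\pm,p_\pm)=\Theta(w_\pm).
\]

\begin{proposition}\label{ClassProp}
\begin{enumerate}
\item The set $D$ is closed in $\R^{2m+4}$, and $J$ is locally constant
      on its complement.
\item $J$ is a system of commuting constraints. Its constraint surface
      $C$ is contained in $N_-\cup N_+$, and $J=(\tau,p_\pm)$ on
      $N_\pm$.
\item For each $z\in U$ the set
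      $L_\pm(z)=C\cap N_\pm\cap\{z_\pm=z\}$ is a non-empty connected
      open subset of a gauge orbit. Moreover $L_-(z)$ meets $L_+(z')$
      if and only if $z\in V_e$ and $z'=g_e(z)$ for some $e$.
\item The smooth basic functions on $C$ are exactly the functions
      $\hat u$ given by $\hat u=u(z_\pm)$ on $C\cap N_\pm$, where
      $u\in C^\infty(U)$ is invariant.
\end{enumerate}
\end{proposition}
\begin{proof}
By the second part of Lemma~\ref{SlitLem}, every point outside $O$ has
a neighbourhood which misses $D$ and on which $J=(-1,0)$. On
$O\setminus D$ we have $J=(\pm1,0)$. This proves the first part and the
smoothness of $J$. The functions $h(t)$ and $h'(t)j(w)$ on
$Y\times\R^2$ Poisson commute, and the $\Phi_\pm$ are symplectic. So
$\{J_1,J_2\}=0$ on $O$, and hence everywhere. A zero of $J$ lies in
$O_-$ or in $O_+$, and on $O_\pm$ the equation $J=0$ means that
$\tau=0$, $w_\pm\in Y_0$ and $\tilde p(w_\pm)=0$. Thus
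$C\subset N_-\cup N_+$. The formula $J=(\tau,p_\pm)$ on $N_\pm$ follows
from the choice of $h$, and it shows that $0$ is a regular value.

On $C\cap N_\pm$ we can use $(z_\pm,x_\pm,s)$ as coordinates. The
Hamiltonian vector fields of $J_1$ and $J_2$ are $\partial_s$ and
$\partial_{x_\pm}$. By the description of the images of $\Phi_\pm$, the
set $L_\pm(z)$ is the half plane $\{\pm s>0\}$ of the
$(x_\pm,s)$-plane together with some of the strips
$\{|x_\pm-e|<\frac14\}$. It is therefore non-empty and connected. The
set $C\cap N_-\cap N_+$ is the union over $e$ of the pieces
$\{z_-\in V_e,\ |x_--e|<\frac14\}$, and $z_+=g_e(z_-)$ on the $e$-th
piece by Lemma~\ref{GammaLem}. This proves the third part.

It follows that a smooth basic function is the same as a pair
$u_\pm\in C^\infty(U)$ with $u_+\circ g_e=u_-$ on $V_e$ for all $e$.
Since the $V_e$ with $g_e=\id$ cover $U$, this says that $u_+=u_-$ and
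that this function is invariant.
\end{proof}

\begin{theorem}\label{ClassThm}
Every symplectic manifold $(M,\omega)$ of dimension $2m$ is the reduced
phase space of a system of two commuting constraints on $\R^{2m+4}$.
\end{theorem}
\begin{proof}
Apply the construction to the gluing datum of Lemma~\ref{AtlasLem}, and
put $\pi=\psi(z_\pm)$ on $C\cap N_\pm$. By (\ref{Atlas}) and
Proposition~\ref{ClassProp} this is a well-defined surjective
submersion. Since $p_\pm=\tau=0$ on $C$, we have
$\iota^*\omega_0=z_\pm^*\omega_0=\pi^*\omega$. The fibre over $y\in M$
is the union of the connected sets $L_-(z)$ and $L_+(z')$ with
$z,z'\in\psi^{-1}(y)$. Again by (\ref{Atlas}), each of these $L_-(z)$
meets each of these $L_+(z')$. Hence the fibre is connected.
\end{proof}

\begin{remark}\label{BundleRem}
{\rm Suppose that a connected $M$ is a reduction of $\R^{2N}$ and that
$\pi$ is a fibre bundle whose fibre has finite first Betti number. This
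is the case for a free and proper action of a connected Lie group. By
the Serre spectral sequence the cokernel of $H_2(C;\Q)\to H_2(M;\Q)$ is
then finite-dimensional. As $\pi^*\omega$ is exact, the periods of
$\omega$ span a finite-dimensional vector space over $\Q$. This fails,
for instance, for the blow-up of $\R^4$ at an infinite discrete set of
points with rationally independent sizes. So Theorem~\ref{ClassThm}
cannot be obtained with reductions of that kind, however large $N$ is.}
\end{remark}

\section{The quantum constraints and their reduced algebra}
\label{QuantSec}

Rather than deforming $J$ directly, we shall first construct a star
product equivalent to the Moyal product for which $J$ needs no
correction. Near $C$ it will be standard ordered in the two additional
canonical pairs, so that the vanishing ideal of $C$ becomes a left
ideal. Star products with the latter property are those called adapted
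in \cite{Bor}.

\begin{proposition}\label{QuantProp}
Let $*_U$ be an invariant star product on $U$. There is a
transformation $S$ on $\R^{2m+4}$ such that the star product
$f\star'g=S^{-1}(Sf\star Sg)$ has the following properties.
\begin{enumerate}
\item $J_1\star'J_2=J_2\star'J_1$.
\item On $N_\pm$, with $*_U$ acting in the variable $z_\pm$,
      \begin{equation}\label{Normal}
        f\star'g=\sum_{a,b=0}^\infty\frac{(-\im\lambda)^{a+b}}{a!\,b!}\,
        \big(\partial_{p_\pm}^a\partial_\tau^bf\big)*_U
        \big(\partial_{x_\pm}^a\partial_s^bg\big).
      \end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
Let $*_0$ be the star product on $Y_0$ which is $*_U\otimes\stds$ in
the coordinates $(\tilde z,x,\tilde p)$. The components of $Y_0$ are
contractible, and $Y_1$ is closed in $Y$. By Lemma~\ref{ExtLem} there
is a star product $*_Y$ on $Y$ which agrees with $*_0$ near $Y_1$. Both
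$W$ and $\Gamma(W)$ lie in $Y_1$, and $\Gamma$ is $g_e\times\id$ on
$W_e$ in the above coordinates. As $*_U$ is invariant, $*_Y$ agrees on
$W$ with its pull-back by $\Gamma$.

Now pull back $*_Y\otimes\stds$ to $O_\pm$ by the embedding $\Phi_\pm$
of (\ref{Phi}). On $O_-\cap O_+$ we have $w_-\in W$ and
$w_+=\Gamma(w_-)$, so the two pull-backs agree there and define a star
product $*_O$ on $O$. It is given by (\ref{Normal}) on $N_\pm$. Under
$\stds$ functions of the momentum alone multiply pointwise, hence
$1\otimes h(t)$ and $j\otimes h'(t)$ commute under $*_Y\otimes\stds$.
Thus $J_1$ and $J_2$ commute under $*_O$.

By Lemma~\ref{H2Lem} and the first part of
Proposition~\ref{ClassProp} we can apply Lemma~\ref{ExtLem} once more,
now to $D\subset O$ and $*_O$. We obtain $S$ such that $\star'$ agrees
with $*_O$ near $D$. Since $N_\pm\subset D$, formula (\ref{Normal})
holds. The $\star'$-commutator of $J_1$ and $J_2$ vanishes near $D$ by
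the above, and it vanishes outside $D$ because $J$ is locally constant
there.
\end{proof}

Let $\mathcal A=C^\infty(\R^{2m+4})[[\lambda]]$, and extend $\iota^*$
and $u\mapsto\hat u$ coefficientwise to formal series. Since $C$ is a
closed submanifold, $\iota^*:\mathcal A\to C^\infty(C)[[\lambda]]$ is
surjective.

\begin{lemma}\label{RedLem}
Let $\mathcal I'=\mathcal A\star'J_1+\mathcal A\star'J_2$, and let
$\mathcal B'$ be its idealizer in $(\mathcal A,\star')$.
\begin{enumerate}
\item $\mathcal I'=\ker\iota^*$.
\item $f\in\mathcal B'$ if and only if $\iota^*f$ is basic.
\item If $\iota^*f=\hat u$ and $\iota^*g=\hat v$ with $u,v$ invariant,
      then $\iota^*(f\star'g)=\widehat{u*_Uv}$.
\end{enumerate}
Hence $\mathcal B'/\mathcal I'$ is isomorphic to the algebra of
invariant elements of $(C^\infty(U)[[\lambda]],*_U)$.
\end{lemma}
\begin{proof}
On $N_\pm$ formula (\ref{Normal}) gives
\begin{equation}\label{LeftRight}
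  f\star'J_a=fJ_a,\qquad
  J_a\star'f=J_af-\im\lambda X_{J_a}f\qquad(a=1,2).
\end{equation}
The first equation shows that $\mathcal I'\subset\ker\iota^*$.
Conversely let $\iota^*f=0$. Since $0$ is a regular value of $J$,
Taylor's formula and a partition of unity allow us to write the
coefficient of $\lambda^0$ in $f$ as $f^1J_1+f^2J_2$ with
$f^1,f^2\in C^\infty(\R^{2m+4})$. Then
$f-f^1\star'J_1-f^2\star'J_2$ lies in $\lambda\ker\iota^*$. We repeat
this step and sum the resulting coefficients of $J_1$ and $J_2$ as
formal series. This gives $f\in\mathcal I'$.

By associativity, $f\in\mathcal B'$ if and only if
$J_a\star'f\in\mathcal I'$ for $a=1,2$. By the first part and the
second equation in (\ref{LeftRight}) this means
$\iota^*(X_{J_a}f)=0$, which proves the second part.

For the third part we restrict (\ref{Normal}) to $p_\pm=\tau=0$. The
derivatives acting on $g$ are all tangent to $C$, and $\iota^*g$
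depends on $z_\pm$ only. So only the term with $a=b=0$ survives, and it
equals $(u*_Uv)(z_\pm)$. The last assertion now follows from the
surjectivity of $\iota^*$ and the fourth part of
Proposition~\ref{ClassProp}.
\end{proof}

We can now state the main result. As in \cite{BHW}, the reduced algebra
is described by means of a deformed restriction map.

\begin{theorem}\label{QuantThm}
Let $M$ be a symplectic manifold of dimension $2m$, and let
$J:\R^{2m+4}\to\R^2$ and $\pi:C\to M$ be as constructed in
Theorem~\ref{ClassThm}. For every star product $*$ on $M$ there is a
transformation $S$ on $\R^{2m+4}$ such that, with $\qJ_a=SJ_a$ and
$\qres=\iota^*\circ S^{-1}$, the following holds.
\begin{enumerate}
\item $\qJ_1$ and $\qJ_2$ commute under the Moyal product.
\item The left ideal $\qI$ which they generate is the kernel of the
      surjection $\qres$, and its idealizer $\qB$ is the inverse image
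      of $\pi^*C^\infty(M)[[\lambda]]$.
\item If $\qres f=\pi^*u$ and $\qres g=\pi^*v$, then
      $\qres(f\star g)=\pi^*(u*v)$.
\end{enumerate}
Thus $\qres$ induces an isomorphism of algebras
\[
  \qB/\qI\;\cong\;\big(C^\infty(M)[[\lambda]],*\big).
\]
In particular, every star product algebra of a symplectic manifold is
the ghost number zero quantum BRST cohomology of two commuting
constraints in a Moyal algebra.
\end{theorem}
\begin{proof}
Let $*_U$ be the pull-back of $*$ by $\psi$. It is invariant because
$\psi\circ g_e=\psi$ on $V_e$. By (\ref{Atlas}) the invariant functions
on $U$ are the $\psi^*u$ with $u\in C^\infty(M)$, and
$\widehat{\psi^*u}=\pi^*u$. Take $S$ from
Proposition~\ref{QuantProp}. It is an isomorphism from
$(\mathcal A,\star')$ onto $(\mathcal A,\star)$ and maps $J_a$,
$\mathcal I'$, $\mathcal B'$ to $\qJ_a$, $\qI$, $\qB$. The three
assertions therefore follow from Proposition~\ref{QuantProp} and
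Lemma~\ref{RedLem}. The last sentence follows from the result of
\cite{BHW} quoted after Definition~\ref{QRedDef}.
\end{proof}

\section{A counter example for one constraint}
\label{CounterSec}

We show next that the dimension of the flat phase space cannot be
lowered, not even classically and not even if $C$ is allowed to be an
arbitrary submanifold. The fibres of $\pi$ may change their topology
from point to point, so the Gysin sequence of a circle bundle has to be
replaced by the following statement.

\begin{lemma}\label{GysinLem}
Let $M$ be a compact, connected and simply connected manifold, and let
$\pi:C\to M$ be a surjective submersion with connected one-dimensional
fibres. Then there are finitely many classes $e_i\in H^2(M;\Q)$ with
$e_ie_k=0$ for $i\ne k$ whose real span contains the kernel of
$\pi^*:H^2(M;\R)\to H^2(C;\R)$.
\end{lemma}
\begin{proof}
Each fibre is a line or a circle. The orientations of the fibres form a
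double covering of $M$, which is trivial, so we may orient the fibres
coherently. We also orient $M$, and put $n=\dim M$. A compact fibre has
a tubular neighbourhood on which $\pi$ is a trivial circle bundle, and
the circles of this bundle are whole fibres by connectedness. Hence the
set $\Omega\subset M$ of points with compact fibre is open, and $\pi$
is a circle bundle over it. Let $\Omega_i$ be its components.

Consider the Leray spectral sequence with compact supports,
$H^a(M,R^b\pi_!\Q)\Rightarrow H_c^{a+b}(C;\Q)$, see e.g.\ \cite{Ive}.
The stalks of $R^b\pi_!\Q$ are the compactly supported cohomology
groups of the fibres. So $R^0\pi_!\Q$ is the constant sheaf on $\Omega$
extended by zero, integration along the fibres identifies $R^1\pi_!\Q$
with the constant sheaf on $M$, and there are no other rows. We get
exact sequences
\[
  H_c^{a+1}(C;\Q)\stackrel{\pi_*}{\longrightarrow}H^a(M;\Q)
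  \stackrel{d_2}{\longrightarrow}H_c^{a+2}(\Omega;\Q)
  =\bigoplus_iH_c^{a+2}(\Omega_i;\Q),
\]
where $\pi_*$ is integration along the fibres, and likewise over $\R$.
The spectral sequence is a module over $H^\bullet(M)$, so up to sign
$d_2$ is multiplication by $d_2(1)=\sum\varepsilon_i$, a finite sum
with $\varepsilon_i\in H^2_c(\Omega_i;\Q)$. Let $e_i\in H^2(M;\Q)$ be
the extension of $\varepsilon_i$ by zero. The $\Omega_i$ are disjoint,
whence $e_ie_k=0$ for $i\ne k$.

Let $\xi\in H^2(M;\R)$ satisfy $\pi^*\xi=0$, and let
$\alpha\in H^{n-2}(M;\R)$ satisfy $\int_M\alpha e_i=0$ for all $i$.
Integration identifies $H^n_c(\Omega_i;\R)$ with $\R$, so
$d_2\alpha=0$ and $\alpha=\pi_*\gamma$ for some
$\gamma\in H_c^{n-1}(C;\R)$. Then
$\int_M\xi\alpha=\pm\int_C(\pi^*\xi)\gamma=0$. By Poincar\'e duality
$\xi$ lies in the span of the $e_i$.
\end{proof}

\begin{theorem}\label{SharpThm}
Let $m\ge3$, and let $M=(S^2)^m$ carry a product symplectic form
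$\omega$ for which the areas of the factors are linearly independent
over $\Q$. If $M$ is a reduction of $\R^{2N}$ along a submanifold $C$,
then $N\ge m+2$.
\end{theorem}
\begin{proof}
Let $d$ be the dimension of the fibres of $\pi$. The kernel of
$\iota^*\omega_0$ has dimension $d$ and lies in the symplectic
orthogonal of $TC$, which has dimension $2N-2m-d$. Hence $N\ge m+d$,
and we have to show that $d\ge2$. Note that $\pi^*\omega$ is exact. For
$d=0$ the map $\pi$ would be a diffeomorphism, which is impossible as
$\omega$ is not exact.

Suppose that $d=1$. Then $[\omega]$ lies in the real span of the
classes $e_i$ of Lemma~\ref{GysinLem}. By the choice of the areas
$[\omega]$ lies in no proper rational subspace of $H^2(M;\R)$. So we
can select a basis $e_1,\dots,e_m$ of $H^2(M;\R)$ among these classes.
Let $\sigma_1,\dots,\sigma_m$ be the basis given by the factors, and
write $\sigma_k=\sum_ic_{ki}e_i$. Since $\sigma_k^2=0$ and $m-2\ge1$,
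\[
  0=\sigma_k^2\,e_i^{m-2}=c_{ki}^2\,e_i^m\qquad\mbox{for all }i,k .
\]
The matrix $(c_{ki})$ is invertible, so $e_i^m=0$ for all $i$. All
mixed products of the $e_i$ vanish as well. Therefore $[\omega]^m=0$, a
contradiction.
\end{proof}

\section{Orbifolds and other leaf spaces}
\label{LeafSec}

Propositions~\ref{ClassProp} and~\ref{QuantProp} and Lemma~\ref{RedLem}
hold for any gluing datum, whether or not it comes from a manifold. We
record what this gives for more general phase spaces.

Let $(P,\sigma)$ be a manifold with a closed two-form of constant rank
$2m$, for example the constraint surface of a regular first class
system with any number of constraints and any structure functions.
Cover $P$ by countably many open sets $P_i$ with submersions $q_i$ onto
disjoint balls $U_i\subset\R^{2m}$, such that the fibres are connected
and $\sigma=q_i^*\omega_0$. Near each point of $P_i\cap P_k$ we have
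$q_k=g\circ q_i$ for a local symplectomorphism $g$. A \emph{transverse
star product} is a star product on $U=\bigcup U_i$ which is preserved
by all these $g$. It deforms the Poisson algebra $C^\infty_b(P)$ of
functions that are constant on the leaves of $\ker\sigma$.

\begin{corollary}\label{LeafCor}
There is a system of two commuting constraints on $\R^{2m+4}$ whose
gauge orbits are in bijection with the leaves of $P$, in such a way
that its Poisson algebra of basic functions is identified with
$C^\infty_b(P)$. For every transverse star product $*$ it can be
deformed into quantum constraints with reduced algebra
$(C^\infty_b(P)[[\lambda]],*)$. The same holds for the points, the
smooth functions and the star products of a symplectic orbifold of
dimension $2m$.
\end{corollary}
\begin{proof}
Cover each $P_i\cap P_k$ by countably many open sets which $q_i$ maps
onto a ball $V$ with $\overline V\subset U_i$, and on which
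$q_k=g\circ q_i$ for a symplectic embedding $g$ of a neighbourhood of
$\overline V$. For $i=k$ we take $g=\id$. These pairs $(V,g)$ form a
gluing datum. The classes of the equivalence relation generated by
$z\sim g(z)$ are the leaves of $P$, the invariant functions on $U$ are
the elements of $C^\infty_b(P)$, and transverse star products are
invariant. The classical statement now follows from
Proposition~\ref{ClassProp}. For the quantum statement put
$\qJ_a=SJ_a$ with $S$ from Proposition~\ref{QuantProp}, and use
Lemma~\ref{RedLem}. For an orbifold take for $U$ countably many Darboux
balls in orbifold charts which cover it, and for the $g_e$ countably
many changes of charts whose germs exhaust all such germs.
\end{proof}

\section{Outlook and open problems}
\label{OutSec}

Three questions are not answered by our construction.

The first concerns low dimensions. The obstruction in
Theorem~\ref{SharpThm} uses products of three classes of degree two,
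and so it says nothing about surfaces or four-manifolds. We have not
determined whether one constraint can suffice for all of these.

The second concerns regularity. Our constraints are locally constant on
a large open set, so they are far from being analytic. It would be
interesting to know whether every compact real analytic symplectic
manifold is the reduced phase space of two commuting real analytic
functions.

Finally, Theorem~\ref{QuantThm} is a statement about formal power
series. The incompleteness of the classical flows suggests that
operators corresponding to $\qJ_1$ and $\qJ_2$ will need boundary
conditions. One may ask whether, for a compact prequantizable $M$,
these can be chosen so that the joint solutions of the two constraints
recover the spaces of geometric quantization in the semiclassical
limit.

\end{document}
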